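\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\edp}{\textup{\textsc{MaxEDP}}\xspace}
\newcommand{\ndp}{\textup{\textsc{MaxNDP}}\xspace}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Routing Disjoint Paths in Bounded Treewidth Graphs\\ Beyond the Flow Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
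\maketitle

\begin{abstract}
We consider the Maximum Edge Disjoint Paths and Maximum Node Disjoint Paths problems in undirected graphs of treewidth $r$, with arbitrary capacities and no congestion. Earlier approximation algorithms for this setting round the multicommodity flow relaxation. Its integrality gap is $\Omega(r)$ even in planar graphs.

We show that this barrier can be passed by an exponential margin. For every fixed $r$, both problems have a randomized polynomial time $O(\log^3 r)$ approximation on planar graphs of treewidth $r$. The same holds in every proper minor-closed class, with a constant that depends only on the class. Without an excluded minor, we obtain ratio $O((\log r+\log\log n)^5)$ for treewidth $r$ and ratio $O(\log^5 d)$ for treedepth $d$. These bounds should be compared with the $O(r^3)$ approximations of Ene, Mnich, Pilipczuk, and Risteski [SWAT 2016].
\end{abstract}

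\section{Introduction}

An instance of a disjoint paths problem is an undirected graph $G$ with integer capacities and a set $\cM$ of pairs of vertices. We wish to connect as many pairs as possible, each by one path, without exceeding any capacity. The capacities are on the edges in Maximum Edge Disjoint Paths (\edp) and on the vertices in Maximum Node Disjoint Paths (\ndp). This paper is about how well the two problems can be approximated when $G$ has bounded treewidth.

Bounded treewidth does not make them easy. Garg, Vazirani, and Yannakakis~\cite{GVY} proved that \edp is APX-hard on capacitated trees, and with unit capacities it is NP-hard on graphs one vertex away from a forest~\cite{FMS}. Dynamic programming fails because arbitrarily many paths may pass through one vertex of a separator, and a table cannot remember which pairs they serve.

The usual tool is therefore the multicommodity flow relaxation. It gives an $O(\sqrt n)$ approximation in general graphs~\cite{CKSsqrt}. If each edge may be used twice, it gives a polylogarithmic approximation~\cite{CL}, and a constant one in planar graphs~\cite{SS}. For treewidth $r$ and no congestion, Chekuri, Khanna, and Shepherd~\cite{CKSnote} obtained ratio $O(r\log r\log n)$, and Chekuri, Naves, and Shepherd~\cite{CNS} obtained $O(r3^r)$ for \edp. Ene, Mnich, Pilipczuk, and Risteski~\cite{EMPR} improved the latter to $O(r^3)$ and proved the same bound for \ndp in graphs of pathwidth $r$.

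This line of work has a natural limit. In the wall instance of~\cite{GVY}, a planar graph of treewidth $O(r)$, the relaxation has value $\Omega(r)$ and only one pair can be routed. No analysis against the relaxation can give a ratio $o(r)$. Ene et al.\ asked whether more running time, as a function of $r$, can buy better approximations. We show that it can, if the exponent of the running time may depend on $r$. The improvement is exponential, and it applies to the planar graphs that witness the gap.

\begin{theorem}\label{thm:minor}
For all $h\ge3$ and $r\ge2$, there is a randomized polynomial time algorithm with approximation ratio $h^{O(h)}\log^3 r$ for \edp and \ndp in capacitated $K_h$-minor-free graphs of treewidth at most $r$. In particular, the ratio is $O(\log^3 r)$ for planar graphs.
\end{theorem}

Here and below the routing is always feasible, and the ratio refers to its expected size. The running time is $n^{g(h,r)}$ for a rapidly growing function $g$. Some superpolynomial dependence on $r$ is unavoidable. Chuzhoy, Kim, and Nimavat~\cite{CKN} showed that \ndp on grids and \edp on walls have no $2^{\log^{1-\epsilon}n}$ approximation in polynomial time, unless NP has randomized quasi-polynomial time algorithms.

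Our second result needs no excluded minor.

\begin{theorem}\label{thm:depth}
For every $r\ge2$, there is a randomized polynomial time algorithm that, given a tree decomposition of width at most $r$ and depth $D$, approximates \edp and \ndp within a factor $O(\log^5(rD))$. Hence the ratio is $O(\log^5 d)$ on graphs of any fixed treedepth $d\ge2$, and $O((\log r+\log\log n)^5)$ on graphs of any fixed treewidth $r$.
\end{theorem}

Ene et al.\ proved that \ndp is W[1]-hard when parameterized by treedepth, and Lampis and Vasilakis~\cite{LV} then gave an approximation scheme for that parameter with unit node capacities. Theorem~\ref{thm:depth} covers edge capacities and general node capacities, where the problems are APX-hard and the relaxation has gap $\Omega(d)$. We do not obtain a ratio polylogarithmic in $r$ alone for all graphs of treewidth $r$. That question remains open.

Both theorems rest on one algorithm, for the case where the paths of some large routing can be linked to a bounded set of vertices. It guesses how the routing crosses a bounded number of bags. From the guess it builds an auxiliary graph in which few hubs are joined by many small pieces. A piece may be a wall, so it may be unable to carry its share of a fractional flow. But different pieces can carry different single-commodity flows, and Bourgain's embedding theorem shows that a suitable mixture simulates the fractional flow with logarithmic loss. To reach this case, we split the graph along sparse cuts.

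Several ingredients are borrowed. Removing sparse cuts from the bottom of a tree decomposition follows~\cite{CNS,EMPR}. Decomposing again with respect to the previous cut is the idea behind expander hierarchies~\cite{PT}. Building a network out of single-commodity flows recalls the cut-matching game~\cite{KRV}, and one step of Lemma~\ref{lem:mix} is a simple locking theorem (see~\cite{Schrijver}). Lemma~\ref{lem:reroute} adapts the stable matching argument of Conforti, Hassin, and Ravi~\cite{CHR}.

\mypar{Paper organization.}
Section~\ref{sec:prelim} fixes notation and states the results we use. Section~\ref{sec:minor} derives Theorem~\ref{thm:minor} from the algorithm for linked routings, which is given in Section~\ref{sec:linked}. Section~\ref{sec:depth} proves Theorem~\ref{thm:depth}.

\section{Preliminaries}\label{sec:prelim}

\mypar{Problem definitions.}
A family of paths or walks is \emph{feasible} if each vertex $v$ is visited at most $\cp(v)$ times. A \emph{routing} is a family of paths that connect distinct pairs of $\cM$, and $\opt$ is the largest size of a feasible routing. We turn walks into paths by shortcutting without comment.

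We work with \ndp only. To reduce \edp to it, subdivide each edge by a vertex with the capacity of that edge, and give the old vertices capacity $|\cM|$. By attaching leaves we make the \emph{terminals}, the vertices in the pairs, distinct and of capacity one. These steps preserve $K_h$-minor-freeness and change the width and depth of a decomposition by additive constants. We let $n$ be the number of vertices afterwards and assume that all capacities are at most $n$.

\mypar{Tree decompositions.}
We use the notation of~\cite{EMPR}. In a rooted tree decomposition $(\cT,\beta)$, the set $\sigma(t)$ is the intersection of the bag $\beta(t)$ with its parent bag (empty at the root), $\gamma(t)$ is the union of the bags in the subtree of $t$, and $\alpha(t)=\gamma(t)\setminus\sigma(t)$. All neighbours of $\alpha(t)$ lie in $\gamma(t)$. From now on $r\ge2$ bounds the size of the bags. For fixed $r$ a decomposition can be computed in polynomial time~\cite{Bod}. Except in Section~\ref{sec:depth}, we take $\cT$ to be binary.

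For a set $\cN$ of nodes, let $H(\cN)$ be the union of their bags. Each component of $\cT-\cN$ defines a \emph{cell}, the set of vertices outside $H(\cN)$ that occur in its bags. Distinct cells are disjoint and non-adjacent. We use two standard facts.
\begin{itemize}
\item Given vertex weights and an integer $M$, we can add at most $M$ nodes to $\cN$ so that each cell has at most a $1/M$ fraction of the total weight.
\item Closing $\cN$ under lowest common ancestors at most doubles it. If $\cN$ is closed and nonempty, there are at most $3|\cN|$ cells, and each has at most $2r$ neighbours.
\end{itemize}

We also use the following standard dynamic program. Given a constant number of vertex pairs, each with a multiplicity at most $n$, we can find in polynomial time a feasible family with that many paths for each pair, if one exists. The table stores the inflow and outflow of each commodity at each vertex of a bag. In particular, for constant $k_0$ we can route $\min(\opt,k_0)$ pairs by trying all sets of at most $k_0$ pairs. We call this \emph{exhaustive search}.

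\mypar{Multicommodity flow relaxation.}
A \emph{fractional routing} $f$ gives nonnegative weights to paths (or walks) connecting the pairs, with load at most $\cp(v)$ on each vertex $v$. Its value is $|f|$, and $x(v)$ is the flow of the pair containing the terminal $v$. If $F$ is the maximum value, LP duality gives lengths $\ell:V\to[0,1]$ with $\sum_v\ell(v)\cp(v)=F$ such that every path connecting a pair has length at least $1$.

\mypar{Linked masses.}
A \emph{mass} is a function $\mu$ with $0\le\mu\le\cp$. It is \emph{$C$-linked to $S$ in $Z$} if some flow in $G[Z]$ sends $\mu(v)$ from each $v\in Z$ to $S$, with load at most $C\cdot\cp(u)$ on each vertex $u$. For $Y\subseteq U$, let $N_U(Y)$ be the set of neighbours of $Y$ in $U\setminus Y$. The function $\cp(N_U(Y))-\theta\mu(Y)$ is submodular in $Y$, so it can be minimized in polynomial time.

\begin{lemma}\label{lem:cut}
Let $0<\theta\le1$. Let $Y\subseteq U\setminus S$ minimize $\cp(N_U(Y))-\theta\mu(Y)$, and put $Z=U\setminus(Y\cup N_U(Y))$. Then $\cp(N_U(Y))\le\theta\mu(Y)$, and $\mu$ is $(2/\theta)$-linked to $S\cap Z$ in $Z$.
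\end{lemma}
\begin{proof}
The first claim follows by comparing $Y$ with $\emptyset$. Comparing it with $Y\cup Y'$ shows that $\cp(N_Z(Y'))\ge\theta\mu(Y')$ for all $Y'\subseteq Z\setminus S$. Now let $X\subseteq Z$, and let $Y'$ consist of the vertices of $G[Z]-X$ that cannot reach $S$ in that graph. Then $N_Z(Y')\subseteq X$, so $\mu(X\cup Y')\le\cp(X)+\cp(X)/\theta\le2\cp(X)/\theta$. The max-flow min-cut theorem gives the flow.
\end{proof}

\mypar{Known results.}

\begin{proposition}[{\cite[Proposition 4.1]{EMPR}}]\label{prop:empr}
Let $f$ be a fractional routing in an instance of \ndp, and let $a\ge1$. Suppose that a second feasible flow sends $x(v)/a$ from each terminal $v$ to a set $S$. Then a feasible routing of $\Omega(|f|/(a|S|))$ pairs can be found in polynomial time.
\end{proposition}

\begin{proposition}[\cite{Bourgain,LLR}]\label{prop:bourgain}
For every pseudometric $d$ on at most $q$ points, $q\ge2$, there is a random $1$-Lipschitz real function $\varphi$ with $\E|\varphi(u)-\varphi(v)|\ge d(u,v)/O(\log q)$ for all $u,v$.
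\end{proposition}

\begin{proposition}[correlation gap; see~\cite{CVZ,Yan}]\label{prop:gap}
Let $x$ lie in the independent set polytope of a matroid. If each element $e$ is sampled independently with probability $x_e$, the expected rank of the sample is at least $(1-1/\mathrm e)\sum_ex_e$.
\end{proposition}

\section{Algorithm for Minor-Free Graphs of Bounded Treewidth}\label{sec:minor}

Our building block applies to routings of the following kind.

\begin{definition}[Tails]
A feasible routing $\cP$ \emph{has tails to $S$} if there is a feasible family of paths $(T_P)_{P\in\cP}$ such that $T_P$ starts at a vertex of $P$ and ends in $S$. The two families need not be feasible together.
\end{definition}

\begin{theorem}\label{thm:linked}
For fixed $r$ and $s$, there is a randomized polynomial time algorithm that takes an instance of \ndp, a tree decomposition with bags of size at most $r$, and a set $S$ of at most $s$ vertices, and outputs a feasible routing. If some feasible routing of $k$ pairs has tails to $S$, the expected size of the output is $\Omega(k/\log^2r)$, where the constant is absolute.
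\end{theorem}

Note that $s$ affects only the running time. We prove the theorem in Section~\ref{sec:linked}. Tails will come from the next lemma.

\begin{lemma}\label{lem:tails}
Let $\ell:V\to[0,1]$, and suppose that the mass $\ell\cdot\cp$ is $C$-linked to $S$ in $Z$, where $C\ge1$. Let $\cP$ be a feasible routing in $G[Z]$ whose paths have length at least $1$. Then some subfamily of at least $|\cP|/C$ paths has tails to $S$ in $G[Z]$.
\end{lemma}
\begin{proof}
Let each path spread one unit over its vertices in proportion to $\ell$. A vertex $v$ receives at most $\ell(v)\cp(v)$, so we can forward everything along the linking flow. Divide by $C$. This gives a feasible flow of value $|\cP|/C$ in the network that has a source of capacity one for each path, joined to the vertices of that path. An integral flow of at least this value gives the tails.
\end{proof}

The following decomposition is the only place where the excluded minor is used. Its congestion does not depend on $r$.

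\begin{lemma}\label{lem:decomp}
Let $G$ be $K_h$-minor-free and let $\mu$ be a mass. Put $C=2(100h)^{h+1}$ and $s=101hr^{h+1}$. In polynomial time we can partition $V$ into sets $X$, $Y$, a set of zero mass, and \emph{zones} $Z_1,Z_2,\dots$, so that:
\begin{enumerate}
\item[(a)] no edge of $G-X$ joins two different parts;
\item[(b)] $\cp(X)+\mu(Y)\le\mu(V)/4$;
\item[(c)] $\mu$ is $C$-linked in each zone $Z_i$ to a known set $S_i\subseteq Z_i$ of size at most $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=1/(100h)$ and $\theta_i=\delta^i$.

\mypar{Peeling.}
To \emph{peel} a set $U$ at level $i$, start with $A=U$. While some $W\subseteq A$ has $\cp(N_A(W))<\theta_i\mu(W)$, choose a lowest node $t$ for which such a set exists inside $\alpha(t)$, and let $W$ be one. Add to $W$ all components of $G[(A\cap\gamma(t))\setminus W]$ that avoid $\sigma(t)$. This keeps $W$ inside $\alpha(t)$ and creates no new neighbours. The other components are the \emph{outer sets} of $W$, and there are at most $r$ of them. Record $A_W=A$ and $t_W=t$, and call $W$ a \emph{level $i$ set}. Then put $N_A(W)$ into $X$ and remove $W\cup N_A(W)$ from $A$. When the loop stops, $A$ has zero mass, since otherwise $W=A$ would qualify.

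Every $B\subseteq W\setminus\beta(t_W)$ satisfies
\begin{equation}\label{eq:expand}
\cp(N_{A_W}(B))\ge\theta_i\,\mu(B)/2 .
\end{equation}
Indeed, $B$ splits into two non-adjacent parts, one in $\alpha(t')$ for each child $t'$ of $t_W$. By the choice of $t_W$, the heavier part does not qualify.

We peel $V$ at level $1$, and for $i=2,\dots,h$ we peel each level $i-1$ set at level $i$. Now let $W$ be a level $h$ set, contained in the level sets $W_1\supseteq\dots\supseteq W_h=W$. Choose at most $M=100hr^h$ bags whose removal leaves components of $G[W]$ of mass at most $\mu(W)/M$. Let $S$ consist of the vertices of $W$ in these bags or in some $\beta(t_{W_i})$. Apply Lemma~\ref{lem:cut} to $W$ and $S$ with $\theta=\theta_{h+1}$. Add the minimizer to $Y$, add its neighbours in $W$ to $X$, and make the rest of $W$ a zone.

Properties (a) and (c) hold by construction. Sets of one level are disjoint, so $\cp(X)\le\sum_{i\ge1}\theta_i\mu(V)\le2\delta\mu(V)$. It remains to bound $\mu(Y)$. By (a), all neighbours of a component of $G[Y]$ lie in $X$.

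\mypar{Components that miss a level.}
Let $W$ be a level $i$ set. Let $B$ be the union of the components of $G[Y]$ that lie in $W$ and have no neighbour in an outer set of $W$. Then $B$ avoids $\beta(t_W)$, and $N_{A_W}(B)\subseteq X\cap W$. The vertices of $X\cap W$ were removed at later levels, so $\cp(X\cap W)\le\sum_{j>i}\theta_j\mu(W)\le2\delta\theta_i\mu(W)$. By~\eqref{eq:expand}, $\mu(B)\le4\delta\mu(W)$. Over all sets of all $h$ levels, such components have mass at most $4h\delta\mu(V)=0.04\mu(V)$.

\mypar{Components that see every level.}
Fix $W_1\supseteq\dots\supseteq W_h$ as above. The outer sets of $W_i$ are connected and lie in $W_{i-1}\setminus W_i$, where $W_0=V$. So all these outer sets are pairwise disjoint and avoid $W_h$. Each remaining component of $G[Y]$ in $W_h$ is adjacent to an outer set of every level, and there are at most $r^h$ ways to choose one per level. If $h$ components shared a choice, $G$ would have a $K_{h,h}$ minor and hence a $K_h$ minor. So there are at most $hr^h$ such components. Each has mass at most $\mu(W_h)/M$, for a total of at most $0.01\mu(W_h)$.

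Thus $\mu(Y)\le0.05\mu(V)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $f$ be an optimal fractional routing, of value $F$. We first show that
\begin{equation}\label{eq:gap}
\log(2F/\opt)=O(h\log(hr)).
\end{equation}
Apply Lemma~\ref{lem:decomp} to the mass $\mu=x$, which has total $2F$. By (a) and (b), flow of value at least $F/2$ stays inside zones. Proposition~\ref{prop:empr}, applied in each zone, gives $\opt=\Omega(F/(Cs))$, and~\eqref{eq:gap} follows.

The algorithm starts from the dual lengths $\ell_0$ and works in rounds $j=0,1,\dots$. In round $j$ it applies Lemma~\ref{lem:decomp} to $\mu_j=\ell_j\cdot\cp$ and runs Theorem~\ref{thm:linked} on each $G[Z_i]$ with the set $S_i$. The zones are disjoint, so the union of the outputs is feasible. It then sets $\ell_{j+1}=1$ on $X$, $\ell_{j+1}=\ell_j$ on $Y$, and $\ell_{j+1}=0$ elsewhere. By (b), $\mu_j(V)\le F/4^j$. It stops when $\mu_j(V)<1$ and returns the best round.

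Fix an optimal routing. All its paths have $\ell_0$-length at least $1$, and at most $\mu_j(V)$ of them have $\ell_j$-length at least $1$. By~\eqref{eq:gap}, at least half of them have length below $1$ after $J=O(h\log(hr))$ rounds. So for some $j$, at least $\opt/(2J)$ paths have $\ell_j$-length at least $1$ and $\ell_{j+1}$-length below $1$. Such a path avoids $X$, and it lies neither in $Y$ nor in the set of zero mass. Hence it lies in a zone. By Lemma~\ref{lem:tails} and Theorem~\ref{thm:linked}, round $j$ routes $\Omega(\opt/(JC\log^2r))$ pairs in expectation.
\end{proof}

\section{Algorithm for Routings with Tails}\label{sec:linked}

This section proves Theorem~\ref{thm:linked}. Section~\ref{ssec:pieces} rounds fractional routings in graphs made of few hubs and small pieces. Section~\ref{ssec:reroute} gives a rerouting lemma. Section~\ref{ssec:details} uses it to simulate a graph of that form inside $G$.

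\subsection{Routing through small pieces}\label{ssec:pieces}

\begin{proposition}\label{prop:pieces}
Let $\Gamma$ be an instance of \ndp with an independent set $H$ of non-terminal vertices of unlimited capacity, called \emph{hubs}. Let the other vertices be partitioned into $p$ pairwise non-adjacent \emph{pieces}. Suppose that
\begin{itemize}
\item each piece is adjacent to at most $q$ hubs, where $q\ge2$;
\item each piece has at most $\tau$ vertices adjacent to hubs, and they have capacity one;
\item at most $m$ pairs of hubs are adjacent to a common piece.
\end{itemize}
Given a fractional routing of value $F\ge1$ on walks that meet $H$, a randomized algorithm, polynomial for fixed $p$ and $q$, finds a feasible routing of expected size at least
\[
\Omega(F/\log^2q)-\tau m-O_{p,q}(\sqrt F).
\]
\end{proposition}

Let $S_\pi$ be the set of hubs adjacent to a piece $\pi$. A \emph{link} of $\pi$ is a path between two hubs whose inner vertices lie in $\pi$. For $A\subseteq S_\pi$, let $\kappa_\pi(A)$ be the least capacity of a subset of $\pi$ that meets all links from $A$ to $S_\pi\setminus A$. For a function $D$ on pairs of hubs in $S_\pi$, let $D(A)$ be its sum over the pairs separated by $A$. We view a family $Q$ of links as such a function, counting the links between each pair.

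\begin{lemma}\label{lem:mix}
Let $D\ge0$ satisfy $D(A)\le2\kappa_\pi(A)$ for all $A\subseteq S_\pi$. We can compute a random feasible family $Q$ of links of $\pi$ such that the demands $D$ can be routed fractionally in the complete graph on $S_\pi$ with edge capacities $\lambda\cdot\E Q(e)$. Here $\lambda=O(\log q)$ depends only on $q$, and $\lambda\ge1$.
\end{lemma}
\begin{proof}
Fix an order $u_1,u_2,\dots$ of $S_\pi$, and let $A_i=\{u_1,\dots,u_i\}$. We first find a feasible family $Q$ with $Q(A_i)=\kappa_\pi(A_i)$ for all $i$. Give a link from $u_a$ to $u_b$ the profit $b-a$. Maximizing the total profit is a minimum cost flow problem, so there is an integral optimum $Q$, and its profit is $\sum_iQ(A_i)$. By duality this equals $\sum_{v\in\pi}\ell(v)\cp(v)$ for some lengths $\ell\ge0$ under which each link from $u_a$ to $u_b$ has length at least $b-a$.

For $v\in\pi$, let $\psi(v)$ be the minimum of $a+\ell(P-v)$ over all $a$ and all paths $P$ from $u_a$ to $v$ through $\pi$, where hubs have length zero. Let $i\le\xi<i+1$, and consider a link from $A_i$ to its complement. Its first inner vertex has $\psi\le\xi$, and its last one has $\psi+\ell>\xi$. The first inner vertex $v$ with $\psi(v)+\ell(v)>\xi$ therefore has $\psi(v)\le\xi$. So the set $\{v:\psi(v)\le\xi<\psi(v)+\ell(v)\}$ has capacity at least $\kappa_\pi(A_i)$. Integrating over $\xi$ gives $\sum_iQ(A_i)\ge\sum_i\kappa_\pi(A_i)$. Since $Q(A_i)\le\kappa_\pi(A_i)$, equality holds for every $i$.

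This gives one family for each of the at most $q!$ orders. A linear program finds a suitable distribution on them if there is one. If there is none, duality gives a pseudometric $d$ on $S_\pi$ with $\sum_eD(e)d(e)>\lambda\sum_eQ(e)d(e)$ for each of these families. By Proposition~\ref{prop:bourgain}, some $1$-Lipschitz $\varphi$ satisfies $\sum_eD(e)d(e)\le O(\log q)\sum_{uv}D(uv)|\varphi(u)-\varphi(v)|$. Order $S_\pi$ by $\varphi$ and take the corresponding $Q$. Then
\begin{align*}
\sum_{uv}D(uv)|\varphi(u)-\varphi(v)|&=\sum_i(\varphi(u_{i+1})-\varphi(u_i))D(A_i)\\
&\le2\sum_i(\varphi(u_{i+1})-\varphi(u_i))Q(A_i)\le2\sum_eQ(e)d(e).
\end{align*}
This is a contradiction when $\lambda$ is a large enough multiple of $\log q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
Cut each walk at its hubs into \emph{segments}. After shortcutting, each segment is a path and no hub repeats, so a walk has at most $pq+1$ segments.

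\mypar{Sampling.}
Independently for each pair, sample at most one of its walks, each with probability equal to its weight. For each $\pi$ and $A\subseteq S_\pi$, fix a set $X_{\pi,A}$ that attains $\kappa_\pi(A)$. The number of sampled segments that meet it has mean at most $\kappa_\pi(A)$ and variance at most $(pq+1)^2F$. So after discarding $O_{p,q}(\sqrt F)$ pairs in expectation, at most $\kappa_\pi(A)$ remaining segments meet $X_{\pi,A}$, for all $\pi$ and $A$.

\mypar{Routing to the hubs.}
Name one terminal of each pair the source and the other the sink. The sets of sources that can be joined to $H$ by a feasible family are the independent sets of a matroid (a gammoid). The first segments of the walks show that $x$ lies in its polytope. The same holds for the sinks. Take a maximal independent set of sampled sources and one of sampled sinks. By Proposition~\ref{prop:gap}, the expected number of pairs with both terminals in these sets is at least $2(1-1/\mathrm e)F-F\ge F/4$. Keep those that were not discarded.

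Identify all hubs into one vertex $z$. Half of the source family plus half of the sink family is a feasible flow to $z$, and it also gives a fractional routing with value $1/2$ for each kept pair. Proposition~\ref{prop:empr} with $S=\{z\}$ routes a constant fraction of the kept pairs. Call this set $I$. Back in $\Gamma$, a pair of $I$ has either a \emph{direct} path inside one piece, or two \emph{legs} from its terminals to hubs. All direct paths and legs are feasible together.

\mypar{Routes between hubs.}
Consider a pair with legs. We join the ends of its legs by a sequence of \emph{hops}. The first hop goes from the end of the source's leg to the first hub of the sampled walk, and it belongs to the piece of the source. Then comes one hop for each link of the sampled walk, belonging to the piece of that link. The last hop is symmetric to the first. Hops with equal ends are omitted.

Let $D_\pi$ count the hops of $\pi$. Each hop corresponds to a walk through $\pi$ made of one sampled segment and at most one leg, and no segment or leg is used twice. If $A$ separates the hop, this walk meets $X_{\pi,A}$. At most $\kappa_\pi(A)$ segments and at most $\kappa_\pi(A)$ legs meet that set, so $D_\pi(A)\le2\kappa_\pi(A)$.

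Apply Lemma~\ref{lem:mix} in each piece to get $Q_\pi$, and put $\bar Q(e)=\sum_\pi\E Q_\pi(e)$. In the fractional routing of $D_\pi$, round the flow on each simple path down to an integer, and assign that many hops to the path. Only $O_{p,q}(1)$ hops are left over, and we remove their pairs from $I$. Each remaining pair with legs now has a \emph{route}, a simple path in the complete graph on $H$ between the ends of its legs. At most $\lambda\bar Q(e)$ routes use any edge $e$.

\mypar{Activating pieces.}
Make each piece \emph{active} independently with probability $\epsilon=1/(4\lambda)$. An active piece carries its legs and direct paths. An inactive piece carries an independent sample of $Q_\pi$. A pair of $I$ \emph{survives} if its terminals lie in active pieces, which has probability at least $\epsilon^2$.

For a pair $e$ of hubs, let $\Delta_e$ be the number of routes that use $e$ and whose source is in an active piece, minus the number of links for $e$ carried by inactive pieces. This is a sum of independent terms, one per piece, each of absolute value at most $\tau$. We have
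\[
\E\Delta_e\le(\epsilon\lambda-(1-\epsilon))\bar Q(e)\le-\bar Q(e)/2,
\qquad
\operatorname{Var}\Delta_e\le\tau(\epsilon\lambda+1)\bar Q(e)\le2\tau\bar Q(e).
\]
If $\bar Q(e)=0$ then $\Delta_e=0$. Otherwise, use $\max(y,0)\le(y+a)^2/(4a)$ with $a=-\E\Delta_e$ to get $\E\max(\Delta_e,0)\le\tau$. So after discarding at most $\tau m$ surviving pairs in expectation, each edge of each remaining route can be given a link of its own. Legs, links and direct paths then form a feasible routing of expected size at least $\epsilon^2\E|I|-\tau m$.
\end{proof}

\subsection{Rerouting inside a cell}\label{ssec:reroute}

The next lemma lets a few paths pass through a large family at small cost, by crossing it at its ends.

\begin{lemma}\label{lem:reroute}
Let $c$ and $S$ be disjoint vertex sets. Let $\cY$ be a family of paths in $G[c]$, and let $\cZ$ be a family of paths with both ends in $S$ and all inner vertices in $c$. Suppose that each family respects the capacities on $c$. In polynomial time we can delete at most $2|S||\cY|$ paths from $\cZ$, and replace each path of $\cY$ by a walk in $G[c\cup S]$ with the same ends, so that:
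\begin{enumerate}
\item[(a)] the walks and the remaining paths together respect the capacities on $c$;
\item[(b)] the number of visits of the walks to any $u\in S$ is at most half the number of deleted paths that end at $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each $v\in c$ by $\cp(v)$ copies, so that each family is vertex-disjoint within $c$. We process the vertices $u\in S$ in turn. Let $\cZ_u$ be the set of remaining paths that end at $u$.

Put a token at each end of each current walk, and move it toward the other end. A token stops when it reaches a vertex of $c$ on some $P\in\cZ_u$ that is strictly closer to $u$ along $P$ than all previously visited vertices of $P$. It then \emph{holds} $P$, and the previous holder of $P$ moves on. A token that passes the far end of its walk is removed. When all tokens have stopped, each visited path of $\cZ_u$ has exactly one holder, which sits on its visited vertex closest to $u$. Delete the visited paths. There are at most $2|\cY|$ of them.

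Suppose that the two tokens of a walk both hold paths and have not passed each other. Replace the part of the walk between them by the detour that follows one held path to $u$ and returns along the other. Leave every other walk unchanged; all its vertices have been visited.

The retained parts of the walks consist of visited vertices. The interiors of the detours consist of $u$ and unvisited vertices of distinct deleted paths. So the walks remain disjoint within $c$, and they avoid the remaining paths of $\cZ_u$ there. They also still avoid the paths retained in earlier steps. Each new visit to $u$ uses two deleted paths that end at $u$, which gives (b).
\end{proof}

\subsection{Details of the algorithm}\label{ssec:details}

Let $\cP$ be a feasible routing of $k$ pairs with tails to $S$. We first describe a graph $\Gamma$ that depends on $\cP$, and at the end explain how to guess it. Put
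\[
\Lambda=(64r+1)^{2r^2},\qquad L=200\Lambda,
\]
and let $R$ be an integer that is large in terms of $r$. In this subsection, \emph{bounded} means bounded by a function of $r$ and $s$, and $o(k)$ refers to $k\to\infty$ with $r$ and $s$ fixed. Exhaustive search handles bounded $k$, so we assume that $k$ is large.

\mypar{Choosing the strings.}
Given a nonempty closed node set $\cN_0$ and a multiset of at most $2k$ vertices, we can extend $\cN_0$ to a \emph{chain} of closed sets $\cN_0\subseteq\dots\subseteq\cN_L$ such that $|\cN_{j+1}|\le2(R+1)|\cN_j|$ and each cell of $\cN_{j+1}$ contains at most $2k/(R|\cN_j|)$ of the given vertices. We write $H_j=H(\cN_j)$ and call the cells of $\cN_j$ the \emph{$j$-cells}.

Start with a bounded $\cN_0$ whose bags cover $S$, and build a chain for the first vertices of the tails. There are two cases.
\begin{enumerate}
\item[I.] At least half of the paths of $\cP$ avoid $H_L$. Let $\cW$ consist of their tails. The \emph{loose end} of a tail is its first vertex.
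\item[II.] More than half of them meet $H_L$. Let $\cW$ consist of these paths, with their terminals as loose ends. Replace the chain by a new one, built for these terminals and starting from the old $\cN_L$. Remove from $\cW$ the boundedly many paths with a terminal in the new $H_L$.
\end{enumerate}
In both cases $\cW$ is a feasible family of between $k/2-o(k)$ and $k$ paths, which we call \emph{strings}. Each string meets $H_0$. Its loose ends lie in $L$-cells, and any other end lies in $H_0$. The size of $\cN_L$ is bounded.

\mypar{Light and heavy segments.}
Cutting the strings at $H_j$ gives the \emph{$j$-segments}. A $j$-segment is either a single edge within $H_j$, or its vertices outside $H_j$ lie in one $j$-cell. Fix an $L$-cell $c$, and let $e_c$ be the number of loose ends in it. The $L$-segments in $c$ that contain a loose end are \emph{light}. Every other $L$-segment in $c$ has a \emph{type}, consisting of $c$ and its two ends. The cell has at most $2r^2$ types.

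Let $b_c$ be the current number of light segments in $c$, initially $e_c$. While some type of $c$ that is not yet light has fewer than $64rb_c$ segments, declare it and its segments light and update $b_c$. The remaining types are \emph{heavy}. At the end,
\begin{equation}\label{eq:light}
b_c\le\Lambda e_c,\qquad\text{and each heavy type of $c$ has at least $64rb_c$ segments.}
\end{equation}

\mypar{Choosing a scale.}
A $j$-segment is \emph{marked} if it contains a light $L$-segment. Let $a_j$ be the number of marked $j$-segments. Then $a_0\le\dots\le a_L\le2\Lambda k$, so some $j<L$ has $a_{j+1}-a_j\le k/100$. Fix this $j$. Call a string \emph{good} if each of its $j$-segments contains at most one marked $(j+1)$-segment. All but at most $k/100$ strings are good.

The \emph{itinerary} of a string lists its vertices in $H_L$ in order, together with the $L$-cell (if any) of each of its $L$-segments. The number of itineraries is bounded, and goodness depends only on the itinerary. For each good itinerary, \emph{keep} a quarter of its strings, rounded down. At least $k/10$ strings are kept.

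\mypar{The auxiliary graph.}
The graph $\Gamma$ has the vertices of $H=H_j$ as hubs of unlimited capacity. It contains $G[c]$, with its capacities, for every $L$-cell $c$, and all pairs whose terminals lie in $L$-cells. Its other vertices are \emph{wires}, defined as follows.

Take a $j$-segment of a kept string, and delete those vertices of its light $L$-segments that are not in $H_L$. What remains is a set of subpaths with both ends in $H_L$, possibly single vertices, which we call \emph{runs}. A run has two \emph{sides}. On each side, either the $j$-segment ends at a hub $u\in H$, or it continues from a vertex $u$ into an $L$-cell $c$ along a light segment. For each run we create a wire of capacity one. On a side of the first kind we join the wire to $u$. On a side of the second kind we join it to all neighbours of $u$ in $c$. The graph $\Gamma$ has no other edges.

We now divide $\Gamma-H$ into pieces. Put $\tau=\lceil4\Lambda k/(R|\cN_j|)\rceil$.
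\begin{itemize}
\item Each $(j+1)$-cell $\pi$ gives a piece. It consists of the $L$-cells inside $\pi$ and the wires of those marked $j$-segments whose light segments lie in $\pi$. Since kept strings are good, this is well defined, and the pieces are non-adjacent. By~\eqref{eq:light}, $\pi$ contains at most $\tau/2$ light segments, so at most $\tau$ of these wires are adjacent to hubs. Those hubs are neighbours of the $j$-cell that contains $\pi$, so there are at most $2r$ of them.
\item An unmarked $j$-segment gives one wire between two hubs. For each pair of hubs there are at most $k$ such wires, and we group them into at most $\lceil k/\tau\rceil$ pieces of size at most $\tau$.
\end{itemize}
The number of pieces is bounded. Two hubs adjacent to a common piece are neighbours of a common $j$-cell or are adjacent in $G$. There are at most $m=6r^2|\cN_j|+r^2|\cN_j|$ such pairs. Hence $\tau m\le28\Lambda r^2k/R+o(k)$.

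The kept strings give a feasible family in $\Gamma$, obtained by replacing runs by wires, and each of its paths meets $H$. In Case II this is a routing of at least $k/10$ pairs. In Case I, each kept tail starts on a path $P\in\cP$ that lies inside one $L$-cell. Consider the walk that follows $P$ to the start of the tail, follows the tail to its end and back, and then finishes $P$. Giving each of these walks weight $1/3$ is feasible.

In both cases $\Gamma$ has a fractional routing of value at least $k/30$ on walks that meet $H$. We compute a maximum one by linear programming, using two copies of $\Gamma$ with shared capacities, for the flow before and after it reaches $H$. If $R$ is large enough in terms of $r$, Proposition~\ref{prop:pieces} with $q=2r$ gives a feasible routing in $\Gamma$ of expected size $\Omega(k/\log^2r)$.

\mypar{Returning to $G$.}
If at least half of the paths of this routing lie inside single $L$-cells, those paths are feasible in $G$ and we return them. Otherwise we discard them and transfer the others to $G$.

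For an $L$-cell $c$, let $\cY_c$ consist of the maximal subpaths in $c$ of the paths to be transferred. Each is preceded or followed by a wire. At most $2b_c$ wires are adjacent to $c$ and each is used at most once, so $|\cY_c|\le4b_c$. Let $\cZ_c$ be any family of paths through $c$ that respects the capacities on $c$ and has as many paths of each heavy type as $\cW$ has. Apply Lemma~\ref{lem:reroute} with $S$ the set of neighbours of $c$. It deletes at most $16rb_c$ paths. By~\eqref{eq:light}, this is at most a quarter of each heavy type.

Replace each path of $\cY_c$ by its new walk. If a path enters and leaves a wire on the same side, replace the wire by the end of its run on that side. Otherwise replace the wire by its run, substituting for each heavy segment an unused remaining path of $\cZ_c$ of the same type. There are enough of these, because the kept strings contain at most a quarter of each type.

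By Lemma~\ref{lem:reroute}(a), the resulting walks respect the capacities on the $L$-cells. Now let $u\in H_L$ lie on $w\le\cp(u)$ strings of $\cW$. At most $w/4$ of them are kept, and each gives at most two runs containing $u$. So the wires cause at most $w/2$ visits to $u$. At most $2w$ heavy segments end at $u$, and at most a quarter as many paths ending at $u$ were deleted. By Lemma~\ref{lem:reroute}(b), the detours cause at most $w/4$ visits. The routing is therefore feasible in $G$.

\mypar{Guessing.}
The graph $\Gamma$, its pieces, and the sequence of vertices of $H_L$ and types along each run are determined by $k$, the chain, the index $j$, and the number of strings of $\cW$ with each itinerary. These are boundedly many nodes and integers at most $n$, so we can try all possibilities in polynomial time. The families $\cZ_c$ are found by the dynamic program of Section~\ref{sec:prelim}. We abandon a guess if some step fails or its output is infeasible. We return the largest routing found, including the one from exhaustive search. This completes the proof of Theorem~\ref{thm:linked}.\hfill$\Box$

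\section{Algorithm for Decompositions of Small Depth}\label{sec:depth}

We now prove Theorem~\ref{thm:depth}. Lemma~\ref{lem:decomp} is replaced by a binary search on the depth, and different subproblems are allowed to share vertices by dividing their capacity.

Let the nodes of $\cT$ have depths $0,\dots,D-1$, where $D\ge2$. Let $B_i$ be the union of the bags of depth at most $i$, and let $B_{-1}=\emptyset$. Put $\nu=\lceil\log_2D\rceil$, $\theta=1/(4\nu)$, and $C=2/\theta$. As in Section~\ref{sec:minor}, we work in rounds. Each round has lengths $\ell$ and the mass $\mu=\ell\cdot\cp$, and the first round uses the dual lengths.

\mypar{Binary search.}
We recurse on triples $(U,a,b)$ with $U\cap B_a=\emptyset$, starting from $(V,-1,D-1)$. If $b=a+1$, then $U$ is a \emph{final part}. Otherwise put $i=\lfloor(a+b)/2\rfloor$ and apply Lemma~\ref{lem:cut} with $S=B_i$. Add $N_U(Y)$ to a set $X$, and recurse on $(Y,i,b)$ and $(Z,a,i)$. The recursion has depth at most $\nu$, so $\cp(X)\le\nu\theta\mu(V)=\mu(V)/4$. Distinct final parts are non-adjacent.

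The \emph{host} of a final part $(U,b-1,b)$ is the last set of the form $Z$ on its branch of the recursion, or $V$ if there is none. In the host, $\mu$ is $C$-linked to $B_b$. (If the host is $V$, then $B_b=V$.) Each host belongs to exactly one final part, and hosts created at the same depth of the recursion are disjoint. This divides the final parts into $\nu+1$ classes.

\mypar{Routing one class.}
Let $(U,b-1,b)$ be a final part with host $Z$. Since $U$ avoids $B_{b-1}$, every path in $G[U]$ lies in $U\cap\alpha(t)$ for one node $t$ of depth $b$. Stop each path of the linking flow at its first vertex in $B_b$. The flow from $U\cap\alpha(t)$ then stays in $Z\cap\gamma(t)$, ends in $\beta(t)$, and uses vertices of $\sigma(t)$ only as last vertices. Let $y_t(u)$ be the amount of it that ends at $u\in\sigma(t)$.

Form the instance $G[Z\cap\gamma(t)]$ with the pairs inside $Z\cap\alpha(t)$, giving each $u\in\sigma(t)$ the capacity $\lfloor y_t(u)/C\rfloor$. Since $\sum_ty_t(u)\le C\cdot\cp(u)$, feasible routings in all the instances of one class are feasible together in $G$.

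Suppose that $k_t$ paths of a fixed optimal routing lie in $U\cap\alpha(t)$ and have length at least $1$. Rounding the capacities down loses at most $r$ units of flow. So the proof of Lemma~\ref{lem:tails} shows that at least $k_t/C-r$ of these paths have tails to $Z\cap\beta(t)$ in this instance. We run both Theorem~\ref{thm:linked} and exhaustive search for up to $2r$ pairs, and keep the better result. If $k_t/C\ge2r$, the first routes $\Omega(k_t/(C\log^2r))$ pairs in expectation. Otherwise the second routes $\min(k_t,2r)\ge k_t/C$ pairs. Hence, if $k$ optimal paths have length at least $1$ and avoid $X$, the best class routes $\Omega(k/(\nu^2\log^2r))$ pairs in expectation.

\mypar{Counting the rounds.}
The next round uses the indicator function of $X$ as its lengths, so the total mass drops by a factor of at least $4$. We stop when it is below $1$ and return the best class of the best round. The graph has pathwidth less than $rD$, and the relaxation has integrality gap $O(w^3)$ on graphs of pathwidth $w$~\cite[Theorem 1.2]{EMPR}. So the mass is at most $\opt/2$ after $J=O(\log(rD))$ rounds. As in Section~\ref{sec:minor}, in some round at least $\opt/(2J)$ optimal paths have length at least $1$ and avoid $X$. The approximation ratio is therefore $O(J\nu^2\log^2r)=O(\log^5(rD))$.

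A graph of treedepth $d$ has a tree decomposition of width and depth $O(d)$, which can be found in polynomial time for fixed $d$~\cite{RRVS}. A graph of treewidth $r$ has one of width $O(r)$ and depth $O(\log n)$~\cite{BH}. This completes the proof of Theorem~\ref{thm:depth}.\hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25, 1996.
\bibitem{BH} H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.}, 27, 1998.
\bibitem{Bourgain} J.~Bourgain. On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J. Math.}, 52, 1985.
\bibitem{CKSsqrt} C.~Chekuri, S.~Khanna, and F.~B. Shepherd. An $O(\sqrt n)$ approximation and integrality gap for disjoint paths and unsplittable flow. \emph{Theory Comput.}, 2, 2006.
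\bibitem{CKSnote} C.~Chekuri, S.~Khanna, and F.~B. Shepherd. A note on multiflows and treewidth. \emph{Algorithmica}, 54, 2009.
\bibitem{CNS} C.~Chekuri, G.~Naves, and F.~B. Shepherd. Maximum edge-disjoint paths in $k$-sums of graphs. \emph{ICALP}, 2013. arXiv:1303.4897.
\bibitem{CVZ} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.}, 43, 2014.
\bibitem{CKN} J.~Chuzhoy, D.~H.~K. Kim, and R.~Nimavat. Almost polynomial hardness of node-disjoint paths in grids. \emph{STOC}, 2018. arXiv:1711.01980.
\bibitem{CL} J.~Chuzhoy and S.~Li. A polylogarithmic approximation algorithm for edge-disjoint paths with congestion 2. \emph{J. ACM}, 63, 2016.
\bibitem{CHR} M.~Conforti, R.~Hassin, and R.~Ravi. Reconstructing edge-disjoint flow paths. \emph{Oper. Res. Lett.}, 31, 2003.
\bibitem{EMPR} A.~Ene, M.~Mnich, M.~Pilipczuk, and A.~Risteski. On routing disjoint paths in bounded treewidth graphs. \emph{SWAT}, 2016. Numbering as in arXiv:1512.01829.
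\bibitem{FMS} K.~Fleszar, M.~Mnich, and J.~Spoerhase. New algorithms for maximum disjoint paths based on tree-likeness. \emph{Math. Program.}, 171, 2018.
\bibitem{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica}, 18, 1997.
\bibitem{KRV} R.~Khandekar, S.~Rao, and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM}, 56, 2009.
\bibitem{LV} M.~Lampis and M.~Vasilakis. Parameterized maximum node-disjoint paths. arXiv:2404.14849.
\bibitem{LLR} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 15, 1995.
\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Planning for fast connectivity updates. \emph{FOCS}, 2007.
\bibitem{RRVS} F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar. A faster parameterized algorithm for treedepth. \emph{ICALP}, 2014.
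\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{SS} L.~S\'eguin-Charbonneau and F.~B. Shepherd. Maximum edge-disjoint paths in planar graphs with congestion 2. \emph{FOCS}, 2011.
\bibitem{Yan} Q.~Yan. Mechanism design via correlation gap. \emph{SODA}, 2011. arXiv:1008.1843.
\end{thebibliography}

\end{document}
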